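# Resummed Feynman diagrams versus the exact equation of state of the unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagrammatic calculations for strongly interacting fermions resum a divergent series, and so far their agreement with the physical answer has been tested rather than proved. Here we give a proof for the spin-balanced unitary Fermi gas. When the diagrams are grouped by powers of the fugacity, Lindelöf summation returns the exact equation of state throughout the normal phase, that is, for as long as pair correlations stay short-ranged. With a weak pair source that is removed at the end, it does so at every temperature, including in the superfluid. The estimates hold in the thermodynamic limit and are uniform in the range of the interaction. On a fixed lattice, the normal-phase result also holds for the ordinary expansion in the coupling constant.

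---

Feynman diagrams can be evaluated directly in an infinite system, which makes them one of the few routes around the fermionic sign problem. The price is that one must assign a value to a series that need not converge. Van Houcke *et al.* [1] computed the equation of state (EOS) of the unitary gas by Abelian resummation of skeleton diagrams and found agreement with a cold-atom experiment. They assumed that the series has a non-zero convergence radius and that its analytic continuation is the physical answer. They left both assumptions as an open problem.

Rossi *et al.* [2] later argued from an instanton calculation that the first assumption fails when diagrams are ordered by their number of pair propagators. Their conformal-Borel method gives a more accurate EOS, but it too rests on unproved analyticity properties. Rigorous convergence theorems for lattice fermions, such as Ref. [3], require weak coupling.

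In this Letter we show that a different ordering of the diagrams satisfies both assumptions, down to the transition. The physical reason is that, in a balanced attractive gas, no singularity of the pressure can occur before pair correlations become long-ranged.

We use units in which $k_BT=1$ and the kinetic energy is $k^2$. The gas lives in a periodic box of integer side $L$ and volume $V$. As in Ref. [4], it is regularized on a lattice of spacing $\varepsilon$:

$$
H=\sum_{k,\sigma}e(k)\,n_{k\sigma}-U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad
\frac1U=\varepsilon^3\!\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2e(k)}. \tag{1}
$$

Here $e(k)=2\varepsilon^{-2}\sum_i(1-\cos\varepsilon k_i)$. This value of $U$ makes the scattering length infinite, and $\varepsilon\to0$ is the zero-range limit. At fugacity $\zeta=e^{\beta\mu}$ the pressure and its formal expansion are

$$
p(\zeta)=\lim_{L\to\infty}V^{-1}\ln{\rm Tr}\,\zeta^Ne^{-H},\qquad p\sim\sum_n p_n\zeta^n, \tag{2}
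$$

and the density is $\zeta p'(\zeta)$. The virial coefficient $p_n$ collects the connected diagrams whose fermion lines wind $n$ times around imaginary time [5]. It includes any number of interaction lines but involves at most $n$ particles.

To define the normal phase, divide space into cubic cells $Q$ of side $\ell$. We take $\varepsilon\le\ell\le1$ to be powers of $1/2$. Let $\phi_Q$ be the normalized constant orbital on $Q$, and set

$$
P_Q=a_\downarrow(\phi_Q)\,a_\uparrow(\phi_Q),\qquad
m=\sum_{Q'}\big|\langle P_QP_{Q'}^\dagger\rangle\big|^{1/2}. \tag{3}
$$

The correlator in Eq. (3) is the equal-time pair correlation function. The sum $m$ stays bounded as $L\to\infty$ if the pair correlation length is finite, or even if the correlator decays as $r^{-a}$ with $a>6$. It diverges in a state with pair condensation.

We call the gas *normal up to* $\zeta_1$ if, for each $\ell$, there is a bound $m\le M$ valid for all $0\le\zeta\le\zeta_1$, all small $\varepsilon$ and all $L\ge L_0(\varepsilon)$. The supremum $\zeta_c$ of such $\zeta_1$ marks the end of the normal phase.

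We also need the partition function with a pair source of strength $s$ acting at one instant:

$$
\Phi(\zeta,s^2)={\rm Tr}\Big[\zeta^Ne^{-H}\prod_Q(1+sP_Q)(1+sP_Q^\dagger)\Big]. \tag{4}
$$

Write $p^{(s)}=\lim_{L\to\infty}V^{-1}\ln\Phi$. Its $n$-th Taylor coefficient in $\zeta$ is again a connected trace over at most $n$ particles.

**Theorem 1.** *Fix $\zeta_1>0$. There is $\ell_0>0$ such that the following holds for $\varepsilon\le\ell\le\ell_0$, with all constants independent of $\varepsilon$.*

*(i) $|p_n|\le r_0^{-n}$ for an absolute constant $r_0>0$, and $\zeta_c>0$.*

*(ii) Let $M\ge1$, and suppose that $m\le M$ on $[0,\zeta_1]$ for all large $L$. Then $p$ is analytic and bounded by a constant $A$ in the ellipse $\mathcal E$ with foci $0,\zeta_1$ and major axis $\zeta_1\cosh(c/M^2)$. Here $c>0$ depends only on $\ell$. Moreover,*

$$
p(\zeta)=\lim_{\delta\to0^+}\sum_{n\ge0} e^{-\delta\, n\ln n}\,p_n\zeta^n,\qquad 0\le\zeta\le\zeta_1, \tag{5}
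$$

*uniformly in $\varepsilon$, and likewise for the density. In particular, Eq. (5) holds at every $\zeta<\zeta_c$.*

*(iii) For $0<s\le\ell^3$, the conclusions of (ii) hold for $p^{(s)}$ with no assumption on $m$, with $s^2$ in place of $1/M^2$. Also,*

$$
0\le p^{(s)}-p\le 2s/\ell^3. \tag{6}
$$

Equation (5) is the Lindelöf method used in Ref. [1]. Parts (i) and (ii) establish the two assumptions of that work for the series (2). Part (iii) is unconditional: taking $\delta\to0$ and then $s\to0$ gives the exact pressure at any fugacity, including beyond $\zeta_c$.

The theorem also controls truncation. Let $\psi$ map the unit disc conformally onto $\mathcal E$, with $\psi(0)=0$. The Taylor polynomial of $p\circ\psi$ of degree $n$ uses only $p_1,\dots,p_n$. By Cauchy's estimate, its error at $\zeta=\psi(v)$ is at most $A|v|^{n+1}/(1-|v|)$. The convergence is therefore geometric.

Since $\mathcal E$ and $A$ do not depend on $\varepsilon$, resummation commutes with the zero-range limit. Along any sequence $\varepsilon\to0$ on which the few-body coefficients converge, Vitali's theorem shows that the pressure converges on $\mathcal E$, and Eq. (5) holds for the limit. Such sequences exist by a diagonal argument.

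At fixed lattice spacing, the diagrams may also be ordered in the conventional way.

**Theorem 2.** *Fix $\varepsilon$ and $\zeta$, take the cells to be single sites, and treat $U$ as a variable. Suppose that $m$ is bounded uniformly for $0\le U\le U_1$ and large $L$. Then the pressure is analytic in an ellipse with foci $0$ and $U_1$. Its Feynman series in powers of $U$ has a non-zero convergence radius, and the Lindelöf sum of that series is the exact pressure on $[0,U_1]$.*

The proofs, given in Methods, use the source as a bridge between the physical gas and a dilute one. The zeros of $\Phi$ lie on the imaginary $s$ axis, and short-ranged pair correlations keep them away from $s=0$. At large $s$, the product in Eq. (4) becomes proportional to a projector that empties the orbitals $\phi_Q$. Only rare short-distance pairs survive this projection, so a cluster expansion converges even at large complex fugacity. Analyticity in $\zeta$ is then carried back from large $s$ to $s=0$.

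Several ingredients have precedents. A Lee–Yang theorem for the attractive Hubbard model in a pairing field was proved by Rayudu *et al.* [6]. We prove the multivariate form that we need, using an indefinite quadratic form of the kind familiar from sign-free Monte Carlo [7]. Stability of the zero-range gas for all particle numbers is due to Goto [8], and our Lemma 2 is a version for transfer operators. Carrying analyticity across a Lee–Yang region goes back to Lebowitz and Penrose [9]. For the Ising model, Ott [10] proved analyticity throughout the high-temperature phase, and Ref. [11] compares the Lee–Yang gap with the mass gap in two dimensions. Hou and Drut [12] observed that Padé resummation of five virial coefficients follows the measured EOS beyond $\beta\mu=0$. We know of no earlier proof that a resummed series gives the EOS of the unitary gas in the degenerate regime.

The results have limits. They do not justify the skeleton series of Ref. [1] or the conformal-Borel series of Ref. [2]. We do not compute $\zeta_c$, and our constants are too crude to give useful numerical error bars. We also do not prove the standard few-body statement that the zero-range limit of each coefficient is independent of the sequence of spacings. What the theorems remove is the many-body assumption that the resummed series equals the physical pressure.

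## Methods

For a one-particle matrix $B$, let $\hat B$ be the operator that applies $B$ to every particle of either spin. Thus $B=\zeta$ gives $\zeta^N$, and $B=0$ gives the vacuum projector. We write $P(\phi)=a_\downarrow(\phi)a_\uparrow(\phi)$, and ${\rm Tr}_n$ for the trace over $n$-particle states. In Lemmas 1 and 2, $H$ may have any real symmetric one-body term and any $U\ge0$.

**Lemma 1 (location of zeros).** *Let $W$ be a finite product of operators $\hat B$, $e^{-\tau H}$, $1+x_iP(\phi_i)$ and $1+y_jP(\phi_j)^\dagger$. Assume that the matrices $B$ and orbitals $\phi$ are real, that $\tau\ge0$, and that each variable occurs once. Then ${\rm Tr}\,W$ either vanishes identically or has no zero with all ${\rm Re}\,x_i>0$ and ${\rm Re}\,y_j>0$.*

*Proof.* First omit the factors $e^{-\tau H}$ and take each $B$ invertible. After a particle-hole transformation of the down spins, each factor is, up to a non-zero constant, the second quantization of a linear map on $v=(v_\uparrow,v_\downarrow)$:

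$$
\begin{aligned}
\hat B&:\ (v_\uparrow,v_\downarrow)\mapsto(Bv_\uparrow,(B^T)^{-1}v_\downarrow),\\
1+xP(\phi)&:\ v_\downarrow\mapsto v_\downarrow+x\phi\langle\phi,v_\uparrow\rangle,\\
1+yP(\phi)^\dagger&:\ v_\uparrow\mapsto v_\uparrow+y\phi\langle\phi,v_\downarrow\rangle .
\end{aligned}
$$

Hence ${\rm Tr}\,W\propto\det(1+\mathcal W)$, where $\mathcal W$ is the product of these maps. The first map preserves ${\rm Re}\langle v_\uparrow,v_\downarrow\rangle$. The other two increase it, by $({\rm Re}\,x)|\langle\phi,v_\uparrow\rangle|^2$ and $({\rm Re}\,y)|\langle\phi,v_\downarrow\rangle|^2$ respectively.

Suppose that $\mathcal Wv=-v$ for some $v\ne0$ at a point with positive real parts. The form has the same value at $v$ and $-v$, so every increment vanishes. Each source then acts trivially on the vector that reaches it. Thus $\mathcal Wv=-v$ for all $x_i,y_j$, and the trace vanishes identically.

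The interaction at one site in a Trotter step is, with $g\ge0$ and $P$ the on-site pair operator,

$$
1+g\,n_\uparrow n_\downarrow=(1+g\,\partial_x\partial_y)(1+yP^\dagger)(1+xP)\big|_{x=y=0}.
$$

The Lieb–Sokal lemma [13] states that if polynomials $\Psi_1,\Psi_2$ have no zeros when all real parts are positive, then $\Psi_1(\partial)\Psi_2$ has none or vanishes identically. It applies to $\Psi_1=1+gxy$. By Hurwitz's theorem, the property survives setting $x=y=0$, passing to singular $B$, and taking the Trotter limit. ∎

**Lemma 2 (two particles control all).** *Let $T$ be a self-adjoint product of operators $\hat B$ and $e^{-\tau H}$ as above. If its norm on states of one up and one down particle is $\theta$, then its norm on $n$-particle states is at most $\theta^{n/2}$.*

*Proof.* With $P_x$ the on-site pair operator, define

$$
\langle0|\prod_x(1+sP_x)\;T^k\prod_x(1+sP_x^\dagger)|0\rangle=\sum_jc_js^{2j},\qquad c_0=1.
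$$

By Lemma 1, this even polynomial has only imaginary zeros. It therefore equals $\prod_i(1+\lambda_is^2)$ with $\lambda_i\ge0$. Hence $c_j\le c_1^j\le(\mathcal N\theta^k)^j$, where $\mathcal N$ is the number of sites.

Next, $1+gn_\uparrow n_\downarrow$ is the average of $(1\pm\sqrt g\,n_\uparrow)(1\pm\sqrt g\,n_\downarrow)$ over the common sign. So each Trotter approximant of $T^k$ is an average $\mathbb E\,\hat B$ over real matrices. For this approximant $c_j=\mathbb E\|\wedge^jB\|_{\rm HS}^2$, where $\wedge^jB$ is the matrix of $j\times j$ minors.

By Cauchy–Schwarz, the norm of $T^k$ on states with $j$ up and $j'$ down particles is at most $(c_jc_{j'})^{1/2}$. This inequality passes to the Trotter limit. Take the $k$-th root and let $k\to\infty$. ∎

**Lemma 3 (a gap from the two-point function).** *Let $\Psi(z_1,\dots,z_r)$ be a real polynomial, affine in each variable, with $\Psi(0)\ne0$ and with no zero when all ${\rm Im}\,z_i>0$. Put $G=\ln|\Psi|$, $h_{ij}=(-\partial_i\partial_jG)^{1/2}$ and $\nu=\max_i\sum_jh_{ij}$. Then $\Psi(\theta,\dots,\theta)\ne0$ for real $|\theta|<1/\nu(0)$.*

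*Proof.* The function $\partial_i\Psi/\Psi$ has non-positive imaginary part on the product of upper half-planes, and it is real at real points. So $-\partial_i\partial_jG\ge0$ at every real point where $\Psi\ne0$. This is the Rayleigh inequality [14].

Since $\Psi$ is affine in $z_k$, shifting $z_k$ by a real $v$ adds $\ln|1+v\,\partial_kG|$ to $G$. Differentiating twice shows that, at the shifted point, $-\partial_i\partial_jG$ equals

$$
h_{ij}^2-v'\,\partial_i\partial_j\partial_kG+v'^2h_{ik}^2h_{jk}^2,\qquad v'=\frac{v}{1+v\,\partial_kG}.
$$

The variable $v'$ takes all real values except at most one. The quadratic is non-negative, so

$$
|\partial_i\partial_j\partial_kG|\le2h_{ij}h_{ik}h_{jk}.
$$

Now move along the diagonal $z=(\theta,\dots,\theta)$, with $\theta\ge0$ say. Integrating the derivative of $(h_{ij}^2+\eta)^{1/2}$ and letting $\eta\to0$ gives

$$
h_{ij}(\theta)\le h_{ij}(0)+\int_0^\theta\sum_kh_{ik}h_{kj}\,d\theta'.
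$$

Summing over $j$ gives $\nu(\theta)\le\nu(0)+\int_0^\theta\nu^2$. Hence $\nu(\theta)\le\nu(0)/(1-\theta\nu(0))$ up to the first zero of $\Psi$. Since $|\partial_iG|=h_{ii}\le\nu$, the function $G$ cannot diverge before $\theta=1/\nu(0)$. ∎

We apply these lemmas to Eq. (4) at real $\zeta\ge0$. Replace $sP_Q$ by $-ix_QP_Q$ and $sP_Q^\dagger$ by $-iy_QP_Q^\dagger$. Only terms with equally many $x$'s and $y$'s survive the trace, so the resulting polynomial is real. By Lemma 1 it satisfies the hypotheses of Lemma 3.

At the origin its first derivatives vanish. The only non-zero $h_{ij}$ are $\langle P_QP_{Q'}^\dagger\rangle^{1/2}$, so $\nu(0)=m$. Writing $t=s^2$, we obtain

$$
\Phi(\zeta,t)=\Phi(\zeta,0)\prod_{i=1}^{V/\ell^3}(1+\lambda_it),\qquad0\le\lambda_i\le m^2. \tag{7}
$$

Since $\|1+sP_Q\|\le1+s$, we also have, for $s\ge0$,

$$
0\le V^{-1}\sum_i\ln(1+\lambda_is^2)\le2\ell^{-3}\ln(1+s). \tag{8}
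$$

We now turn to estimates that are uniform in the range. From here on, $H$ is given by Eq. (1), $\varepsilon$ is below a small absolute constant $\varepsilon_0\le1/8$, and $L\ge L_0(\varepsilon)$. Set

$$
\tilde H=H+50N,\qquad z=e^{50}\zeta,\qquad f(k)=e(k)^{1/4},
$$

so that $\zeta^Ne^{-H}=z^Ne^{-\tilde H}$. Let $Y$ be a union of $|Y|$ unit cubes. A subscript $Y$ on $\tilde H$ or $f$ denotes compression to states supported in $Y$.

**Lemma 4 (uniform stability).** *The operator $\tilde H_Y$ is bounded below by the sum of $f_Y$ over all particles. Its $n$-particle spectrum lies in $[0,13n/\varepsilon^2]$. For an absolute constant $K_1$,*

$$
{\rm Tr}\,e^{-\tilde H_Y/2}\le e^{K_1|Y|},\qquad 0\le\ln\Phi(\zeta,0)\le K_1zV\quad(\zeta\ge0). \tag{9}
$$

*Proof.* Let $\tilde e=e-f+50>0$. We first show that the two-body Hamiltonian with dispersion $\tilde e$ and coupling $U$ is non-negative. At fixed total momentum $k_0$ the interaction has rank one, so the condition is

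$$
\frac{U\varepsilon^3}{V}\sum_k\frac1{\tilde e(k)+\tilde e(k_0-k)}\le1.
$$

Use $1/(a+b)\le1/(4a)+1/(4b)$ and the value of $U$. For large $L$, it then suffices that

$$
\int_{\rm BZ}\Big(\frac1{\tilde e}-\frac1e\Big)d^3k=\int_{\rm BZ}\frac{f-50}{e\,\tilde e}\,d^3k<0.
$$

Recall that $4k^2/\pi^2\le e\le k^2$. On $|k|\le1$ the integrand is at most $-1/(2k^2)$, which contributes at most $-2\pi$. The integrand is positive only where $e>50^4$. There $|k|>50^2$ and the integrand is at most $2e^{-7/4}$, with $e=e(k)$. This region contributes at most $16\pi(\pi/2)^{7/2}/50<5$. The integral is therefore negative.

Non-negativity survives compression to $Y$. Lemma 2, applied to the exponential of minus this Hamiltonian, extends it to all particle numbers. This is the first claim. The upper bound on the spectrum follows from $e+50\le13/\varepsilon^2$.

Finally, Jensen's inequality gives

$$
{\rm Tr}\,e^{-f_Y/2}\le|Y|\,V^{-1}\sum_ke^{-f(k)/2}\le K_1|Y|/2.
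$$

Equation (9) follows from the min-max principle and the partition function of free fermions. ∎

For the cluster expansion, let $R_Q$ be an even operator on the two modes $(\phi_Q,\uparrow)$ and $(\phi_Q,\downarrow)$, with vacuum expectation $1$. Define

$$
R_Y=\prod_{Q\subset Y}R_Q,\qquad Z(Y)={\rm Tr}\,z^Ne^{-\tilde H_Y}R_Y,\qquad w(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}Z(Y).
$$

Both $Z$ and $w$ factorize over face-connected components, and the partition function of the whole box is $Z=\sum_Xw(X)$. This is a polymer gas.

The Kotecký–Preiss theorem [15] provides an absolute constant $0<\kappa<1$ with the following property. If $|w(X)|\le\kappa^{|X|}$ for all connected $X$, then $\ln Z$ is an absolutely convergent sum over clusters. Clusters of total size at least $r$ that contain a given cube contribute at most $e^{-r}$. In particular, $Z\ne0$ and $|\ln Z|\le V$. If all $R_Q$ are alike, $V^{-1}\ln Z$ converges as $L\to\infty$.

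**Lemma 5 (dilute regime).** *Suppose that, for all $Y$ and $n$,*

$$
\|R_Y\|\le e^{2|Y|},\qquad|{\rm Tr}_n\,e^{-\tilde H_Y}R_Y|\le\gamma^ne^{(K_1+2)|Y|}. \tag{10}
$$

*For each $z_0\ge1$ there is $\gamma_0>0$, depending only on $z_0$, such that $|w(X)|\le\kappa^{|X|}$ whenever $|z|\le z_0$ and $\gamma|z|\le\gamma_0$.*

By Eq. (9), the first bound in Eq. (10) implies the second with $\gamma=1$.

*Proof.* Let $q=|X|\ge1$ and write $w(X)=\sum_nz^nw_n$. The vacuum term $w_0$ vanishes. We show that, for an absolute constant $K_2$ and any $1\le b\le1/\varepsilon$,

$$
|w_n|\le\gamma^ne^{K_2q},\qquad|w_n|\le\exp\big(K_2q-bq/16+5b^2n\big). \tag{11}
$$

The first bound is immediate from Eq. (10). The second expresses that a few particles cannot visit many cubes. We obtain it by Carne's Chebyshev method [16].

Work in the $n$-particle space of $X$. Let $D_Y$ be $e^{-\tilde H_Y/2}$ extended by zero, and put

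$$
D'_S=\sum_{Y\subset S}(-1)^{|S\setminus Y|}D_Y,\qquad\text{so that}\qquad D_Y=\sum_{S\subset Y}D'_S.
$$

The compression of $R_X$ to $Y$ is $R_Y$. Inclusion-exclusion therefore gives

$$
w_n=\sum_{S\cup S'=X}{\rm Tr}_n\,D'_SD'_{S'}R_X. \tag{12}
$$

A matrix element of $\tilde H_Y^k$ is a sum over $n$ walks in $Y$ with at most $k$ steps in total. The weights do not otherwise depend on $Y$. The alternating sum over $Y\subset S$ keeps only those families of walks that visit every cube of $S$.

A walk of at most $1/\varepsilon$ steps meets at most 8 unit cubes, so the $n$ walks meet at most $8(n+\varepsilon k)$. The alternating sum thus annihilates every polynomial in $\tilde H_Y$ of degree below

$$
k_*=(|S|/8-n)/\varepsilon.
$$

Put $E=13n/\varepsilon^2$. In terms of Chebyshev polynomials $T_k$ and modified Bessel functions $I_k$,

$$
e^{-x/2}=\sum_{k\in\mathbb Z}\pi_k\,T_{|k|}(1-2x/E),\qquad\pi_k=e^{-E/4}I_k(E/4)\ge0.
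$$

We have $|T_k|\le1$ on $[-1,1]$ and $\sum_k\pi_ke^{ak}=e^{(E/4)(\cosh a-1)}$. Taking $a=b\varepsilon\le1$ and using $\cosh a-1\le a^2$ gives

$$
\|D'_S\|\le2^{|S|}\sum_{|k|\ge k_*}\pi_k\le2^{|S|+1}\exp\big(-b|S|/8+5b^2n\big).
$$

In each of the $3^q$ terms of Eq. (12), one of $S,S'$ has at least $q/2$ cubes. Use the last estimate for that factor. The other factor has trace norm at most $2^qe^{K_1q}$ by Eq. (9), and $\|R_X\|\le e^{2q}$. This proves Eq. (11).

Now fix $b$ so that $e^{K_2+2-b/16}\le\kappa/2$, and take $\varepsilon_0\le1/b$. Choose $0<\eta\le1$ with $(z_0e^{5b^2})^\eta\le e$. By the second bound in Eq. (11), the terms with $n<\eta q$ sum to at most $(\kappa/2)^q$.

For $\gamma_0\le1/2$, the first bound shows that the remaining terms sum to at most $2\gamma_0^{\eta q}e^{K_2q}$. This too is at most $(\kappa/2)^q$ once $\gamma_0$ is small. ∎

**Lemma 6 (a strong source dilutes the gas).** *Let $\ell\le1/2$ and*

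$$
R_Q=\frac{(1+sP_Q)(1+sP_Q^\dagger)}{1+s^2}.
$$

*If $0\le s\le\ell^3$, Eq. (10) holds with $\gamma=1$. If $s\ge\ell^{-3}$, it holds with $\gamma=(4\ell)^{1/4}$.*

*Proof.* Put $u=1/(1+s^2)$ and $\alpha=su$. On the singly occupied states, $R_Q=u$. On the empty and doubly occupied states,

$$
0\le R_Q=\begin{pmatrix}1&\alpha\\ \alpha&u\end{pmatrix}\le\begin{pmatrix}1+\alpha&0\\0&u+\alpha\end{pmatrix}. \tag{13}
$$

In both ranges of $s$ we have $\alpha\le\ell^3$. Hence $\|R_Y\|\le(1+\alpha)^{|Y|/\ell^3}\le e^{|Y|}$, which proves the first claim.

For $s\ge\ell^{-3}$ we also have $u+\alpha\le\ell$. So $R_Y\le e^{|Y|}\hat B$, where

$$
B=\Pi+\sqrt\ell\,(1-\Pi)
$$

and $\Pi$ projects onto orbitals orthogonal to every $\phi_Q$.

The Poincaré inequality in each cell gives $\Pi\le\ell^2e(k)$. The fourth root is operator monotone, so $\Pi\le\sqrt\ell\,f$. On two-particle states in $Y$, Lemma 4 then gives

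$$
B\otimes B\le B\otimes1\le\sqrt\ell\,(1+\tilde H_Y).
$$

Thus $T=e^{-\tilde H_Y/4}\hat B\,e^{-\tilde H_Y/4}$ has two-particle norm at most $\sqrt\ell\,\sup_{x\ge0}(1+x)e^{-x/2}\le2\sqrt\ell$. Lemma 2 and Eq. (9) yield

$$
0\le{\rm Tr}_n\,e^{-\tilde H_Y}R_Y\le e^{|Y|}\,{\rm Tr}_n\,T e^{-\tilde H_Y/2}\le(4\ell)^{n/4}e^{(K_1+1)|Y|}.\qquad∎
$$

**Proof of Theorem 1.** Apply Lemma 5 with $R_Q=1$ and $\gamma=1$. It gives $|V^{-1}\ln Z|\le1$ on a disc $|\zeta|\le r_0$, and Cauchy's estimate bounds $p_n$.

Next insert $1+xP_Q$ and $1+yP_{Q'}^\dagger$ in two distinct cells, with $|x|,|y|\le1$. Lemma 5 still applies with $\gamma=1$. The pair correlator is $\partial_x\partial_y\ln Z$ at $x=y=0$, and only clusters joining the two cells contribute to it. It therefore decays exponentially for $\zeta\le r_0$, uniformly in $\varepsilon$ and $L$. This proves (i).

For (ii) and (iii), set $z_0=1+2e^{50}\zeta_1$. Choose $\ell_0\le\varepsilon_0$ so that $(4\ell_0)^{1/4}z_0\le\gamma_0(z_0)$. Put

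$$
F=V^{-1}\ln\Phi,\qquad t_0=\ell^{-6}.
$$

In case (ii) take $d=1/(2M^2)$ and $t_*=0$. In case (iii) take $d=0$ and $t_*=s^2$. Let $\Omega$ be the disc in the $t$ plane with diameter $[-d,4t_0-d]$, and let $J=[2t_0-d,3t_0-d]$.

There is a constant $A_0$, depending only on $\zeta_1$ and $\ell$, for which the following two statements hold.

(a) *For real $\zeta\in[0,\zeta_1]$, $F$ is analytic in $t$ on $\overline\Omega$, and $|F|\le A_0$.* Indeed, Eq. (7) gives ${\rm Re}(1+\lambda_it)\ge1/2$ there. So $|\ln(1+\lambda_it)|\le3+\ln(1+4\lambda_it_0)$, and Eqs. (8) and (9) give the bound.

(b) *For $t\in J$, $F$ is analytic in $\zeta$ on $|\zeta|\le2\zeta_1$, and $|F|\le A_0$.* Indeed, $t\ge t_0$ and $\Phi=(1+t)^{V/\ell^3}Z$, so Lemmas 5 and 6 apply. The logarithm given by the cluster expansion is real for real $\zeta$, so it agrees with the branch in (a).

Consider the Chebyshev coefficients of $F$ on $[0,\zeta_1]$:

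$$
a_k(t)=\frac1\pi\int_0^\pi F\big(\tfrac12\zeta_1(1+\cos\vartheta),t\big)\cos k\vartheta\,d\vartheta .
$$

By (a), they are analytic in $\Omega$ and bounded by $A_0$. For $t\in J$, statement (b) lets us shift the integral over a full period to ${\rm Im}\,\vartheta=\ln2$, where $|\zeta|\le9\zeta_1/8$. This gives $|a_k(t)|\le A_02^{-k}$ on $J$.

Let $\omega$ be the harmonic function on $\Omega\setminus J$ that equals $1$ on $J$ and $0$ on $\partial\Omega$. The maximum principle for the subharmonic function $\ln|a_k|$ gives

$$
|a_k(t_*)|\le A_0\,2^{-k\,\omega(t_*)}. \tag{14}
$$

Up to translation, the pair $(\Omega,J)$ depends only on $\ell$. The point $t_*$ lies on the real diameter, at distance $t_*+d\le1$ from its left end. Hopf's boundary lemma therefore gives $\omega(t_*)\ge c'(t_*+d)$, with $c'>0$ depending only on $\ell$.

Put $\rho=2^{\omega(t_*)/2}$. Inside the ellipse with foci $0,\zeta_1$ and major axis $\zeta_1\cosh\ln\rho$, we have $|T_k(2\zeta/\zeta_1-1)|\le\rho^k$. By Eq. (14), the series

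$$
F(\zeta,t_*)=a_0(t_*)+2\sum_{k\ge1}a_k(t_*)\,T_k(2\zeta/\zeta_1-1)
$$

converges there and is bounded by $2A_0/(1-\rho^{-1})$. This gives an ellipse $\mathcal E$ and a bound $A$ of the stated form, independent of $L$ and $\varepsilon$.

Near $\zeta=0$, the functions $F(\cdot,t_*)$ converge as $L\to\infty$, by Lemmas 5 and 6 with $\gamma=1$. By Vitali's theorem they converge throughout $\mathcal E$. On $[0,\zeta_1]$ the limit is by definition $p$ in case (ii) and $p^{(s)}$ in case (iii).

It remains to resum. As $\delta\to0^+$, the entire function $\varphi_\delta(x)=\sum_{n\ge0}e^{-\delta n\ln n}x^n$ tends to $1/(1-x)$ uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$ (Ref. [17], Theorem 32). Integrating over a smaller confocal ellipse gives

$$
\sum_ne^{-\delta n\ln n}p_n\zeta^n=\oint\frac{dv}{2\pi i\,v}\,p(v)\,\varphi_\delta(\zeta/v).
$$

For $\zeta\in[0,\zeta_1]$, the ratio $\zeta/v$ stays in a fixed compact set that avoids $[1,\infty)$. Since $|p|\le A$, Eq. (5) follows uniformly in $\varepsilon$. The same argument applies to $\zeta p'$ and to $p^{(s)}$. Equation (6) follows from Eqs. (7) and (8). ∎

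**Proof of Theorem 2.** Equations (7) and (8) hold for every $U\ge0$, so statement (a) holds with $U\in[0,U_1]$ in place of $\zeta$. We need the analogue of (b) for complex $|U|\le2U_1$.

Use single sites as the cubes of the polymer expansion, with $H$ and $\zeta$ in place of $\tilde H$ and $z$. On $n$-particle states, $\|H_Y\|\le E_0n$ for a constant $E_0$. Equation (13) gives $0\le R_Y\le2^{|Y|}(u+\alpha)^{N/2}$, and the Fock space of $Y$ has dimension $4^{|Y|}$. Hence

$$
|w_n|\le16^q\big(e^{E_0}\sqrt{u+\alpha}\,\big)^n .
$$

Each hop visits at most one new site. So in the Taylor series of $e^{-H_Y}$, all powers below $q-n$ cancel from $w_n$. For any $b>0$ this gives

$$
|w_n|\le16^q\sum_{k\ge\max(0,\,q-n)}\frac{(E_0n)^k}{k!}\le16^q\exp\big[-bq+(b+e^bE_0)n\big].
$$

These two bounds replace Eq. (11). Since $u+\alpha\to0$ as $s\to\infty$, the splitting at $n=\eta q$ used in Lemma 5 gives $|w(X)|\le\kappa^q$ for all $t$ above some $t_0\ge1$. This is statement (b).

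The Chebyshev argument now gives a uniformly bounded analytic continuation to an ellipse around $[0,U_1]$. The pressure of a lattice model with finite-range interactions has a thermodynamic limit for real $U$. By Vitali's theorem the limit is analytic in the ellipse. Its Taylor coefficients at $U=0$ are the limits of the finite-volume ones, that is, the sums of connected Feynman diagrams. Lindelöf summation applies as before. ∎
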